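\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bsep}{\beta_{\mathrm{sep}}}
\newcommand{\dstar}{\mathsf{d}^{*}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A Short Proof of the Formula for the\\
Separating Noether Number of Finite Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G\cong C_{n_1}\oplus\cdots\oplus C_{n_r}$ with
$1<n_1\mid\cdots\mid n_r$, and let $p_1$ be the least prime factor of
$n_1$. Huang recently proved that the separating Noether number of $G$ is
\[
n_s+n_{s+1}+\cdots+n_r \quad (r=2s-1),
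\qquad
\frac{n_s}{p_1}+n_{s+1}+\cdots+n_r \quad (r=2s).
\]
We give a short, self-contained proof. If the short nonnegative relations
among some elements of $G$ fail to generate all relations, then they lie
in a subgroup of prime index $p$. Some relation outside this subgroup
involves at most $r_p+1$ of the elements, where $r_p$ is the $p$-rank of
$G$. One length estimate, applied to a multiple of this relation, settles
both parities. The same estimate gives the size of the support of an
extremal separating atom.
\end{abstract}

\section{Introduction}

Let $V$ be a finite-dimensional complex representation of a finite group
$G$, with invariant ring $\CC[V]^G$. The \emph{Noether number} $\beta(G)$
is the least $d$ such that the invariants of degree at most $d$ generate
$\CC[V]^G$ for all $V$. For abelian $G$ it equals the Davenport constant
$\mathsf{D}(G)$ \cite{Schmid91}, whose value is unknown in general. Much
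more can be said if the invariants are only required to tell orbits apart.
The \emph{separating Noether number} $\bsep(G)$ of Kohls and Kraft
\cite{KohlsKraft10} is the least positive integer $d$ such that, for all
$V$, any two distinct orbits in $V$ are distinguished by an invariant of
degree at most $d$.

For abelian groups, Domokos \cite{Domokos17} expressed $\bsep(G)$ in terms
of zero-sum sequences. Schefler \cite{Sch25,SchJCTA} found a general lower
bound and showed that it is attained for $C_n^r$ and in rank two.
Schefler, Zhao, and Zhong \cite{SZZ,SZZ2509} proved that it is attained
whenever certain subgroups of $G$ have Davenport constant equal to its
classical lower bound. This covers $p$-groups and the ranks up to five.
Huang \cite{Huang} removed that hypothesis by means of the diameter theorem
of Klopsch and Lev \cite{KL}, and so obtained the following result.

\begin{theorem}[Huang \cite{Huang}]
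\label{formulas}
Suppose that $G\cong C_{n_1}\oplus\cdots\oplus C_{n_r}$, where $r\ge1$ and
$1<n_1\mid\cdots\mid n_r$. Let $p_1$ be the least prime factor of $n_1$.
Then
\[
\bsep(G)=
\begin{cases}
n_s+n_{s+1}+\cdots+n_r, & r=2s-1,\\[2pt]
\dfrac{n_s}{p_1}+n_{s+1}+\cdots+n_r, & r=2s.
\end{cases}
\]
\end{theorem}

The purpose of this paper is to give a simpler proof of
Theorem~\ref{formulas}. We also recover Huang's solution of
\cite[Conjecture~5.4]{SZZ2509}. A zero-sum sequence over $G_0\subseteq G$
is a \emph{separating atom} over $G_0$ if its vector of multiplicities is
not an integer combination of those of shorter zero-sum sequences over
$G_0$.

\begin{corollary}[Huang \cite{Huang}]
\label{cor:support}
Suppose that $G$ has rank $r\ge2$ and that $G_0\subseteq G$ has at most
$r+1$ elements. If $A$ is a separating atom over $G_0$ of length
$\bsep(G)$, then $|\supp(A)|=|G_0|=r+1$.
\end{corollary}

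Several of our ingredients come from the papers above. Pairing a relation
with a complementary one is due to Schefler \cite{Sch25}. Doing so modulo
$n_s$, and using a pigeonhole argument on the lengths of multiples, are
ideas from the proof of \cite[Theorem~1.1]{SZZ}. It was Huang \cite{Huang}
who saw that a diameter bound for $n_sG$ can replace its Davenport
constant. Lemma~\ref{lem:pair} is a compact form of the resulting estimate,
read off from a triangular basis of the kind used in
\cite[Section~3]{Domokos17}.

The new step is to start from a homomorphism of the relation lattice onto
$\Z/p\Z$ that kills the short relations, instead of from an extremal atom,
and to bound supports in terms of this prime (Lemma~\ref{lem:support}).
In even rank the length estimate then forces $p\mid n_1$, which explains
the appearance of $p_1$. This replaces most of the even-rank argument of
\cite{Huang}: the intermediate bound with $n_s/2$, the two-case search for
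a power of the atom with exponent prime to $n_1$, the estimate for
$\bsep(n_1G)$, and the lifting of relations from $n_1G$.

Section~\ref{pre} fixes notation and reproves the three known results that
we need, including the lower bound. Section~\ref{proofs} proves the upper
bound and the corollary. We take for granted only the basic theory of
finitely generated abelian groups, including Hermite and Smith normal
forms, and the fact that the invariants of a finite group separate its
orbits.

\section{Preliminaries}
\label{pre}

We keep the notation of Theorem~\ref{formulas}, so that
$s=\lfloor(r+1)/2\rfloor$, and put
\[
n=n_s,\qquad T=n_{s+1}+\cdots+n_r,\qquad
b=\begin{cases}T+n,& r\text{ odd},\\ T+n/p_1,& r\text{ even}.\end{cases}
\]
Thus $n\mid T$, and the theorem asserts that $\bsep(G)=b$. For a prime
$p$, let $r_p$ be the number of indices $i$ with $p\mid n_i$. Then
$r_p\le r$, with equality exactly when $p\mid n_1$.

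For $H\cong C_{a_1}\oplus\cdots\oplus C_{a_k}$ with
$1\le a_1\mid\cdots\mid a_k$, put $\dstar(H)=\sum_i(a_i-1)$. The $i$-th
largest invariant factor of a subgroup of $H$ divides that of $H$, so
$\dstar$ does not increase on passing to a subgroup. Since
$nG\cong C_{n_{s+1}/n}\oplus\cdots\oplus C_{n_r/n}$, we have
\begin{equation}
\label{eq:M}
M:=n\,\dstar(nG)=T-(r-s)n.
\end{equation}

Let $g_1,\dots,g_k$ be a family of elements of a finite abelian group,
with repetitions allowed. Its \emph{relation lattice} is
\[
L=\{x\in\Z^k : x_1g_1+\cdots+x_kg_k=0\}.
\]
For $x\in\Z^k$ we write $\supp(x)=\{i: x_i\ne0\}$, and we call the
\emph{signed} sum $|x|=x_1+\cdots+x_k$ the \emph{length} of $x$. A vector
is \emph{nonnegative} if all its coordinates are. We denote by $L_d$ the
subgroup of $L$ generated by the nonnegative relations of length at most
$d$.

The link with invariant theory is the following form of Domokos'
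criterion.

\begin{lemma}[{cf.\ \cite[Theorem~2.1]{Domokos17}}]
\label{lem:criterion}
Let $d$ be a positive integer. Then $\bsep(G)\le d$ if and only if $L_d=L$
for every finite family of elements of $G$.
\end{lemma}

\begin{proof}
Identify $G$ with its character group. Every representation is $\CC^k$
with $G$ acting on the coordinates $z_1,\dots,z_k$ through some characters
$g_1,\dots,g_k$, and every family occurs. A Laurent monomial $z^x$ is
invariant exactly when $x\in L$. The invariants of degree at most $d$ are
spanned by the $z^u$ with $u\in L$ nonnegative and $|u|\le d$.

Suppose that $L_d\ne L$ for some family, and take $x\in L\setminus L_d$.
Some homomorphism $\Z^k\to\CC^\times$ is trivial on $L_d$ but not at $x$.
It has the form $y\mapsto\xi^y$ with $\xi\in(\CC^\times)^k$. The points
$\xi$ and $(1,\dots,1)$ lie in different orbits, since $z^x$ distinguishes
them, but all invariants of degree at most $d$ agree on them.

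Conversely, suppose that $L_d=L$ for every family, and that the invariants
of degree at most $d$ agree on $\xi,\eta\in\CC^k$. The one-term families
give $\ord(g_i)\le d$, so the invariants $z_i^{\ord(g_i)}$ show that $\xi$
and $\eta$ have the same support $J$. The homomorphism
$x\mapsto\prod_{j\in J}(\xi_j/\eta_j)^{x_j}$ is trivial on the nonnegative
relations of $(g_j)_{j\in J}$ of length at most $d$, hence on all its
relations. Monomials involving a variable outside $J$ vanish at both
points. So all invariant monomials agree on $\xi$ and $\eta$, and the two
points lie in the same orbit.
\end{proof}

Our length estimates come from a triangular basis. The inequality in the
next lemma is \cite[Corollary~3.4]{Domokos17}, and it implies the upper
bound in the diameter theorem of \cite{KL}. We derive it by a standard
majorization argument.

\begin{lemma}
\label{lem:triangular}
Let $K$ be the relation lattice of elements $h_1,\dots,h_k$ of a finite
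abelian group $H$. Then $K$ has a basis
\[
w_i=(w_{i1},\dots,w_{i,i-1},d_i,0,\dots,0)\qquad(1\le i\le k)
\]
with $d_i\ge1$, with $0\le w_{ij}<d_j$ for $j<i$, and with
$\sum_i(d_i-1)\le\dstar(H)$.
\end{lemma}

\begin{proof}
As $K$ has finite index in $\Z^k$, its Hermite normal form is a basis of
this shape. Only the last inequality needs proof. Let
$a_1\mid\cdots\mid a_k$ be the Smith invariants of the basis matrix. Let
$c_1\le\cdots\le c_k$ be the $d_i$ in increasing order, and put $c_0=0$.
The product $a_1\cdots a_j$ divides every $j\times j$ minor, in particular
the principal minor $c_1\cdots c_j$, and the two products are equal for
$j=k$. Hence $a_j\cdots a_k\ge c_j\cdots c_k$ for all $j$. Using
$t-1\ge\log t$ and summation by parts, we get
\[
\sum_{i=1}^k(a_i-c_i)\ \ge\ \sum_{i=1}^k c_i\log\frac{a_i}{c_i}
\ =\ \sum_{j=1}^k(c_j-c_{j-1})\log\frac{a_j\cdots a_k}{c_j\cdots c_k}
\ \ge\ 0.
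\]
Therefore $\sum_i(d_i-1)\le\sum_i(a_i-1)=\dstar(\Z^k/K)\le\dstar(H)$,
because $\Z^k/K$ embeds in $H$.
\end{proof}

We close the section with the lower bound. The construction is Schefler's.

\begin{lemma}[{\cite[Lemmas~5.2 and~5.5]{Sch25}}]
\label{lem:lower}
We have $\bsep(G)\ge b$.
\end{lemma}

\begin{proof}
Let $L\subseteq\Z^{r+1}$ be defined by the congruences
\begin{align*}
x_{2i-1}+x_{2i}&\equiv0\pmod{n_{r-s+i}} &&(1\le i\le s),\\
x_{2i}+x_{2i+1}&\equiv0\pmod{n_i} &&(1\le i\le s-1),\\
x_{2s+1}-(n/p_1)\,x_1&\equiv0\pmod{n} &&(\text{only if } r=2s).
\end{align*}
The moduli are $n_1,\dots,n_r$ in some order. So $L$ is the kernel of a
homomorphism $\Z^{r+1}\to G$, that is, a relation lattice. It contains a
vector with $x_1=1$: take $x_i=(-1)^{i-1}$ for $i\le2s$, and
$x_{2s+1}=n/p_1$ if $r=2s$.

Let $u\in L$ be nonnegative with $p_1\nmid u_1$. For $i\le 2s$ we have
$u_i\equiv\pm u_1\pmod{p_1}$, so $u_i>0$. Hence
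$u_{2i-1}+u_{2i}\ge n_{r-s+i}$ for $1\le i\le s$. If $r=2s$, then moreover
$u_{2s+1}$ is a nonzero multiple of $n/p_1$. Adding up gives $|u|\ge b$.
Thus $p_1$ divides the first coordinate of every vector of $L_{b-1}$. So
$L_{b-1}\ne L$, and Lemma~\ref{lem:criterion} applies.
\end{proof}

\section{Proofs of Theorem \ref{formulas} and Corollary \ref{cor:support}}
\label{proofs}

In this section $L$ is the relation lattice of an arbitrary family
$g_1,\dots,g_k\in G$. Domokos' reduction to families of at most $r+1$
elements rests on the Helly dimension of $G$
\cite{Domokos17,DomokosSzabo}. We begin with a version of that reduction
for a single prime, in which $r_p$ takes the place of $r$.

\begin{lemma}
\label{lem:support}
Let $p$ be a prime and let $\varphi\colon L\to\Z/p\Z$ be a nonzero
homomorphism. Then there is an $x\in L$ with $\varphi(x)\ne0$ and
$|\supp(x)|\le r_p+1$.
\end{lemma}

\begin{proof}
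Let $H=\langle g_1,\dots,g_k\rangle\le G$. The vector space $H/pH$ has
dimension at most $r_p$, so it is spanned by the images of the $g_i$ with
$i$ in some set $I$ of size at most $r_p$. Multiplication by $p$ is then
surjective on $H/\langle g_i:i\in I\rangle$, so the order $m$ of this group
is prime to $p$. For each $j\notin I$ we have
$mg_j\in\langle g_i:i\in I\rangle$. This gives a relation $y^{(j)}$
supported in $I\cup\{j\}$ whose $j$-th coordinate is $m$.

Take $y\in L$ with $\varphi(y)\ne0$. The relation
$y'=my-\sum_{j\notin I}y_j\,y^{(j)}$ is supported in $I$. Since
$\varphi(my)\ne0$, the map $\varphi$ is nonzero on $y'$ or on some
$y^{(j)}$.
\end{proof}

Next we reduce a relation and its negative modulo the sublattice
$\Lambda=L\cap n\Z^k$. The number $M$ is the one defined in \eqref{eq:M}.

\begin{lemma}
\label{lem:pair}
We have $\Lambda\subseteq L_{M+n}$. Moreover, for every $x\in L$ there are
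nonnegative relations $u\in x+\Lambda$ and $v\in-x+\Lambda$ such that
\[
|u|+|v|\le 2M+n\,|\supp(x)|.
\]
\end{lemma}

\begin{proof}
We have $\Lambda=nK$, where $K$ is the relation lattice of
$ng_1,\dots,ng_k\in nG$. Take the basis $w_1,\dots,w_k$ of $K$ from
Lemma~\ref{lem:triangular}, so that $n\sum_i(d_i-1)\le M$. The vectors
$nw_i$ generate $\Lambda$. They are nonnegative, of length at most
$n+n\sum_j(d_j-1)\le M+n$. This proves the first assertion.

By subtracting multiples of $nw_k,\dots,nw_1$, in this order, we can move
any vector of $\Z^k$ into the box $\prod_i[0,nd_i)$. Let $u$ and $v$ be
obtained in this way from $x$ and $-x$. Then $u_i+v_i$ is a multiple of $n$
smaller than $2nd_i$, so
\[
u_i+v_i\le 2n(d_i-1)+n.
\]
If $x_i=0$, then $u_i$ and $v_i$ are themselves multiples of $n$, so
$u_i+v_i\le2n(d_i-1)$. Now sum over $i$.
\end{proof}

These two lemmas give the upper bound for both parities.

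\begin{proof}[Proof of Theorem~\ref{formulas}]
By Lemmas~\ref{lem:criterion} and~\ref{lem:lower}, it suffices to show that
$L_b=L$. Suppose not. Then the finitely generated abelian group $L/L_b$ has
a quotient of prime order $p$. So there is a nonzero homomorphism
$\varphi\colon L\to\Z/p\Z$ that vanishes on $L_b$. By \eqref{eq:M}, we have
$M+n=b$ if $r=1$, and $M+n\le T<b$ if $r\ge2$. Hence $\varphi$ vanishes on
$\Lambda$, by Lemma~\ref{lem:pair}.

Choose $x$ as in Lemma~\ref{lem:support}. Two of the $p$ numbers
$0,|x|,\dots,(p-1)|x|$ lie within distance $n/p$ of each other on the
circle $\mathbb{R}/n\Z$. Replacing $x$ by $jx$, where $j$ is a suitable
nonzero integer with $-p<j<p$, we may therefore assume that
\[
|x|\equiv\delta\pmod n\qquad\text{with}\qquad 0\le\delta\le n/p.
\]
This preserves both $\supp(x)$ and the condition $\varphi(x)\ne0$.

Take $u$ and $v$ as in Lemma~\ref{lem:pair}. They are nonnegative, and
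$\varphi(u)=-\varphi(v)=\varphi(x)\ne0$. Hence $|u|>b$ and $|v|>b$, and
\begin{equation}
\label{eq:main}
2b<|u|+|v|\le 2T-2(r-s)n+(r_p+1)n.
\end{equation}

\smallskip
\noindent\textbf{Case 1}: $r=2s-1$.
Since $r_p+1\le2s$, the right side of \eqref{eq:main} is at most
$2T+2n=2b$, a contradiction.

\smallskip
\noindent\textbf{Case 2}: $r=2s$.
The right side of \eqref{eq:main} is $2T+(r_p+1-r)n$. Since $b>T$, this
forces $r_p=r$. Thus $p\mid n_1$ and $|u|+|v|\le2T+n$. In particular
$p\ge p_1$, so $|u|>b\ge T+\delta$. But
$|u|\equiv|x|\equiv T+\delta\pmod n$, and hence $|u|\ge T+\delta+n$. This
leaves $|v|\le T-\delta<b$, a contradiction.
\end{proof}

The statement on supports follows from one more application of
Lemma~\ref{lem:pair}.

\begin{proof}[Proof of Corollary~\ref{cor:support}]
Let $L$ be the relation lattice of the elements of $G_0$, and let $x\in L$
be the vector of multiplicities of $A$. By Theorem~\ref{formulas} we have
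$|x|=b$, so $x\notin L_{b-1}$. Since $r\ge2$, we have $M+n<b$, and so
$\Lambda\subseteq L_{b-1}$. The relations $u$ and $v$ of
Lemma~\ref{lem:pair} therefore lie outside $L_{b-1}$, which gives
\[
2b\le|u|+|v|\le2M+n\,|\supp(A)|.
\]
On the other hand, $2M+nr$ equals $2T+n$ for odd $r$ and $2T$ for even $r$,
and so is smaller than $2b$. Hence
$r+1\le|\supp(A)|\le|G_0|\le r+1$.
\end{proof}

\end{document}
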